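\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the virtual specialness of the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that doubling a virtually compact special hyperbolic group along a quasiconvex subgroup produces a virtually compact special group. He deduced this from a theorem on graphs of cube complexes with locally constant vertex spaces. We give a short proof of both results in full generality. The main step is an explicit cover, whose sheets are the permutations of the vertices of the edge spaces, and an explicit labeling of its edges that shows it to be special.
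\end{abstract}

\maketitle

\section{Introduction}
Special cube complexes, defined by Haglund and Wise \cite{HW08}, are the nonpositively curved cube complexes whose hyperplanes avoid four local configurations (Definition~\ref{def special}). One calls a group \emph{virtually compact special} when some finite index subgroup is the fundamental group of a compact special complex. Such groups are linear over $\bZ$, and by a theorem of Agol \cite{Ago13} they include all cubulated hyperbolic groups.

Douba and Tsouvalas \cite[Theorem~1.4]{DT26} showed that the double of a virtually compact special hyperbolic group along a quasiconvex subgroup is linear. They expected it to be virtually compact special as well, and Li proved that it is.

\begin{thm}[{\cite[Theorem~1.2]{Li26}}]\label{thm double}
If $H$ is a quasiconvex subgroup of a virtually compact special hyperbolic group $G$, then $G*_HG$ is virtually compact special.
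\end{thm}

A double is the simplest graph of groups with \emph{constant vertex groups}. This means that all vertex groups can be identified with one group in such a way that the two monomorphisms of each edge coincide. Li's theorem covers all such splittings.

\begin{thm}[{\cite[Theorem~1.3]{Li26}}]\label{thm groups}
A finite graph of groups with constant vertex groups has virtually compact special fundamental group, provided that its vertex groups are hyperbolic and virtually compact special and its edge groups are quasiconvex in them.
\end{thm}

Finite monodromy can also be allowed (Corollary~\ref{cor groups}). These statements come from a theorem about cube complexes in which hyperbolicity plays no part. Its terms are explained in Definitions~\ref{def graph} and~\ref{def locally constant}.

\begin{thm}[{\cite[Theorem~1.4]{Li26}}]\label{thm cubical}
If a compact connected cube complex $X$ is the total space of a graph of virtually special cube complexes with locally constant vertex spaces, then $X$ is virtually special.
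\end{thm}

Li's proof of Theorem~\ref{thm cubical} has two main parts. A result of Shepherd \cite[Corollary~4.8]{She23} provides a cover of the vertex space in which all elevations of the edge spaces embed and inter-osculate with no hyperplane. The four hyperplane pathologies are then ruled out in the total space, one at a time, by following them through a retraction. For the statements about hyperbolic groups, Li indicates a second route \cite[Section~8]{Li26}, through the finite stature theorem of Huang and Wise \cite{HuW24}.

We replace both parts of Li's proof by one formula. Let $\Omega$ be the set of all vertices of the edge spaces. After routine reductions, each hyperplane $s$ of the vertex space defines an involution $\bar s$ of $\Omega$, and these involutions define a cover of $X$ with one sheet for each $\sigma\in\Sym(\Omega)$. In the sheet $\sigma$, label an edge dual to $s$ by $(s,\sigma^{-1}\bar s\sigma)$, and label the edge $y\times[0,1]$ by the point $\sigma^{-1}(y)$. Parallel edges get the same label, and adjacent edges of the two kinds span a square exactly when the involution moves the point. Thus the labels determine where the squares are, and specialness follows.

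This proof of Theorem~\ref{thm cubical} uses only the definitions and covering space theory. To pass to groups we need, as Li does, Bass--Serre theory and compact cores for quasiconvex subgroups. The reductions in Section~\ref{sec locally constant} are adapted from \cite{Li26}. The involutions $\bar s$ are the moves of Shepherd's imitator \cite[Construction~3.1]{She23}, which is a form of the canonical completion of \cite{HW08}. Our contribution is the labeling, and the resulting direct proof of Proposition~\ref{prop main}.

\subsection*{Structure of the paper}
Sections~\ref{sec cube}--\ref{sec graphs} fix terminology and record some standard facts. Section~\ref{sec constant} contains the main argument. Theorems~\ref{thm double}--\ref{thm cubical} are deduced in Section~\ref{sec locally constant}, and Section~\ref{sec remarks} relates the labeling to the earlier proof.

\section{Cube complexes}\label{sec cube}
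Cube complexes and their covers are allowed to be disconnected. The vertices of the link of a vertex $x$ are the \emph{ends} of edges at $x$, so a loop has two ends there. Two ends \emph{span a corner} if they are adjacent in the link, that is, if they form a corner of a square.

\begin{defn}
A cube complex is \emph{nonpositively curved} when all its vertex links are flag simplicial complexes. A combinatorial map between two such complexes is a \emph{local isometry} when it embeds each vertex link as a full subcomplex of the target link.
\end{defn}

In particular, a local isometry is injective on the ends at each vertex, and two of these ends span a corner if and only if their images do. We will build covers in the following standard way.

\begin{lem}\label{lem cover}
Let $Z$ be a connected cube complex and $F$ a finite group. Assign to each edge $a$ an element $g_a\in F$ with $g_a^2=1$, so that the product around every square is $1$. Then $Z$ has a cover with vertex set $Z^0\times F$ in which an edge $a$ from $x$ to $x'$ lifts to edges from $(x,\sigma)$ to $(x',g_a\sigma)$, for $\sigma\in F$.
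\end{lem}
\begin{proof}
The rule defines a cover of the $1$-skeleton in which the boundaries of squares lift to closed paths. These boundaries normally generate the kernel of $\pi_1Z^1\to\pi_1Z$, so the cover extends over $Z$.
\end{proof}

The next fact is needed only for Corollary~\ref{cor groups}. It is \cite[Proposition~7.2]{HW08}, with base points arranged as in \cite[Lemma~2.21]{She23}.

\begin{thm}\label{thm core}
Let $V$ be a compact connected nonpositively curved cube complex with $\pi_1(V,v)$ hyperbolic. Every quasiconvex subgroup of $\pi_1(V,v)$ is the isomorphic image of $\pi_1(Y,y)$ under some local isometry $(Y,y)\to(V,v)$ with $Y$ compact and connected.
\end{thm}

\section{Special cube complexes}\label{sec special}
\emph{Parallelism} is the equivalence relation on edges generated by being opposite sides of a square. We identify a \emph{hyperplane} with a parallelism class, and call the edges in the class, and their ends, \emph{dual} to it. Given two distinct ends at a vertex, their dual hyperplanes \emph{cross} there if the ends span a corner, and \emph{osculate} there otherwise.

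\begin{defn}\label{def special}
A nonpositively curved cube complex is \emph{special} if its edges can be directed so that:
\begin{enumerate}
\item opposite sides of every square point the same way;
\item a hyperplane never crosses itself;
\item a hyperplane never osculates with itself at two initial ends or at two terminal ends;
\item two hyperplanes that cross somewhere osculate nowhere.
\end{enumerate}
It is \emph{directly special} if, in addition, distinct ends at a vertex are always dual to distinct hyperplanes. In that case no edge is a loop. A complex with a special finite cover is \emph{virtually special}.
\end{defn}

A failure of one of (1)--(4) in a cover projects to a failure of one of them in the base, so covers of special complexes are special. The next two lemmas are well known, and we include their proofs for completeness.

\begin{lem}[cf.\ {\cite[Proposition~3.10]{HW08}}]\label{lem direct}
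A compact connected special cube complex has a directly special finite cover.
\end{lem}
\begin{proof}
Let $S$ be the set of hyperplanes. Apply Lemma~\ref{lem cover} with $F=(\bZ/2)^S$, assigning to each edge the basis vector of its hyperplane. The cover is special. Consider one of its hyperplanes, lying over $s\in S$. Since $s$ does not cross itself, the initial vertices of the dual edges all have the same $s$-coordinate, and the terminal vertices all have the other one. So this hyperplane is never dual to an initial end and a terminal end at the same vertex.
\end{proof}

The second lemma is the criterion of Haglund and Wise by local isometries to Salvetti complexes \cite{HW08}, phrased as in Genevois's special colorings \cite[Definition~2.5]{Gen21}.

\begin{lem}\label{lem labels}
A nonpositively curved cube complex is special if its edges can be directed, and labeled by vertices of a simplicial graph $\Lambda$, so that:
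\begin{enumerate}
\item[(L1)] opposite sides of every square have the same direction and the same label;
\item[(L2)] distinct edges with a common vertex have distinct labels;
\item[(L3)] two ends at a vertex span a corner if and only if their labels are adjacent in $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
By (L1), condition (1) holds and each hyperplane has a label. Condition (3) follows from (L2). By (L3), crossing hyperplanes have adjacent, hence distinct, labels, while osculating hyperplanes have nonadjacent labels. This gives (2) and (4).
\end{proof}

\section{Graphs of cube complexes}\label{sec graphs}
We use the notation of \cite{Li26}, and refer to \cite{SW79,Ser80} for the general theory. Let $\Gamma$ be a connected graph, in which the edge $e$ runs from $\iota(e)$ to $\tau(e)$.

\begin{defn}\label{def graph}
A \emph{graph of cube complexes} over $\Gamma$ assigns connected nonpositively curved cube complexes $X_u$ and $X_e$ to the vertices and edges of $\Gamma$, and local isometries $\phi_e^-\colon X_e\to X_{\iota(e)}$ and $\phi_e^+\colon X_e\to X_{\tau(e)}$ to the edges. Its \emph{total space} $X$ is formed from $\bigsqcup X_u$ by attaching each $X_e\times[0,1]$, along $\phi_e^-$ at $0$ and along $\phi_e^+$ at $1$.
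\end{defn}

The edges of $X$ are the \emph{vertical} edges, which lie in vertex spaces, and the \emph{horizontal} edges $y\times[0,1]$, where $y$ is a vertex of an edge space. The squares of $X$ are those of the vertex spaces and the squares $b\times[0,1]$, where $b$ is an edge of an edge space. Each vertex link of $X$ is obtained from a link in a vertex space by coning off full subcomplexes, one for each horizontal end. Hence $X$ is nonpositively curved.

\begin{defn}
A \emph{graph of groups} over $\Gamma$ is defined likewise, with groups $G_u$, $G_e$ and monomorphisms $\Phi_e^\pm$. Given a spanning tree $T$ of $\Gamma$, its \emph{fundamental group} is generated by the vertex groups and \emph{stable letters} $t_e$, with $t_e=1$ for $e$ in $T$ and
\begin{equation}\label{eq relation}
t_e\,\Phi_e^-(h)\,t_e^{-1}=\Phi_e^+(h)\qquad\text{for every edge $e$ and every $h\in G_e$}.
\end{equation}
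\end{defn}

\section{Constant vertex spaces}\label{sec constant}
\begin{defn}
A graph of cube complexes has \emph{constant vertex space} $V$ if every $X_u$ can be identified with $V$, by a cubical isomorphism, so that for each $e$ the maps $\phi_e^-$ and $\phi_e^+$ become one map $f_e\colon X_e\to V$.
\end{defn}

Throughout this section, $X$ is a compact total space whose constant vertex space $V$ is directly special. Put $Y=\bigsqcup_eX_e$, and let $\Omega$ be the finite set of vertices of $Y$.

Let $S$ be the set of hyperplanes of $V$, which we call \emph{colors}. Color each edge of $V$ by its hyperplane. This colors the vertical edges of $X$ and, through the maps $f_e$, the edges of $Y$. Opposite sides of a square of $V$ or $Y$ have the same color. Since $V$ is directly special and each $f_e$ is a local isometry, both $V$ and $Y$ have the following property.
\begin{itemize}
\item[$(*)$] The ends at a vertex have distinct colors, and two of them span a corner if and only if their colors cross somewhere in $V$.
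\end{itemize}
In particular, the edges of $Y$ of a given color $s$ are pairwise disjoint and are not loops. Let $\bar s\in\Sym(\Omega)$ exchange the two endpoints of each of these edges and fix all other vertices. Then $\bar s^2=1$, and
\begin{equation}\label{eq moves}
\bar s(y)\neq y\iff y\text{ meets an edge of color }s.
\end{equation}

\begin{lem}[cf.\ {\cite[Section~3]{She23}}]\label{lem commute}
If $s$ and $t$ cross, then $\bar s$ and $\bar t$ commute.
\end{lem}
\begin{proof}
We compare $\bar s\bar t$ and $\bar t\bar s$ at $y\in\Omega$. If $y$ meets neither color, both fix $y$. If $y$ meets both colors, then $(*)$ gives a square at $y$ with sides colored $s,t,s,t$, and both send $y$ to the opposite corner. Suppose that $y$ meets exactly one of the colors, say $s$. Then $\bar s(y)$ does not meet $t$, since otherwise the square at $\bar s(y)$ given by $(*)$ would have a side of color $t$ at $y$. So both products send $y$ to $\bar s(y)$.
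\end{proof}

\begin{prop}\label{prop main}
The complex $X$ has a special cover of degree $|\Omega|!$.
\end{prop}
\begin{proof}
Assign $\bar s$ to each vertical edge of color $s$, and $1$ to each horizontal edge. The product around a square of a vertex space is $\bar s\bar t\bar s\bar t=1$, by Lemma~\ref{lem commute}. The two vertical sides of a square $b\times[0,1]$ are copies of one edge of $V$, so the product around it is $\bar s^2=1$. Lemma~\ref{lem cover} therefore gives a cover $\hX$ with vertex set $X^0\times\Sym(\Omega)$. We call $\sigma$ the \emph{sheet} of the vertex $(x,\sigma)$.

Direct the vertical edges as in $V$ and the horizontal edges from $0$ to $1$, and lift these directions to $\hX$. Give an edge of $\hX$ with an endpoint in the sheet $\sigma$ the label
\[
\begin{cases}
(s,\ \sigma^{-1}\bar s\,\sigma) & \text{if it lies over a vertical edge of color $s$},\\
\sigma^{-1}(y) & \text{if it lies over $y\times[0,1]$}.
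\end{cases}
\]
The other endpoint lies in the sheet $\bar s\sigma$ in the first case and $\sigma$ in the second, so it gives the same label. Let $\Lambda$ be the simplicial graph on $(S\times\Sym(\Omega))\sqcup\Omega$ whose edges join
\[
(s,\alpha)\text{ to }(t,\beta)\ \text{ when $s$ and $t$ cross},
\qquad
(s,\alpha)\text{ to }z\in\Omega\ \text{ when }\alpha(z)\neq z.
\]
We check the conditions of Lemma~\ref{lem labels}.

(L1) Directions of opposite sides already agree in $X$. Over a square with colors $s$ and $t$, the two sides of color $s$ have endpoints in sheets $\sigma$ and $\bar t\sigma$. Their labels agree because $\bar t$ commutes with $\bar s$. Over a square $b\times[0,1]$, where $b$ has color $s$ and endpoints $y$ and $\bar s(y)$, the two vertical sides have the same color and meet the same sheets, so their labels agree. The two horizontal sides have the labels $\sigma^{-1}(y)$ and $(\bar s\sigma)^{-1}(\bar s(y))$, which are equal.

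(L2) The vertical edges at $(x,\sigma)$ have distinct colors. Each $y\times[0,1]$ has just one lift in the sheet $\sigma$, and $\sigma^{-1}$ is injective, so the horizontal edges at $(x,\sigma)$ also have distinct labels.

(L3) For two vertical ends this is $(*)$. Two horizontal ends never span a corner, and no two points of $\Omega$ are adjacent in $\Lambda$. Finally, take an end over $y\times[0,1]$ and a vertical end of color $s$, both at $(x,\sigma)$. The latter is the only end of color $s$ at this vertex. So the two span a corner exactly when there is a square $b\times[0,1]$ with $b$ an edge of color $s$ at $y$. By \eqref{eq moves}, this happens exactly when $\bar s$ moves $y$, that is, when $\sigma^{-1}\bar s\,\sigma$ moves $\sigma^{-1}(y)$.
\end{proof}

\section{Virtual specialness with locally constant vertex spaces and groups}\label{sec locally constant}
\begin{defn}\label{def locally constant}
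A graph of cube complexes has \emph{locally constant vertex spaces} if each edge $e$ comes with a cubical isomorphism $\theta_e\colon X_{\iota(e)}\to X_{\tau(e)}$ satisfying $\theta_e\phi_e^-=\phi_e^+$. \emph{Locally constant vertex groups} are defined in the same way, by isomorphisms $\Theta_e\colon G_{\iota(e)}\to G_{\tau(e)}$ with $\Theta_e\Phi_e^-=\Phi_e^+$. Composing the maps $\Theta_e^{\pm1}$ along the closed paths at a vertex $v$ gives a subgroup of $\Aut(G_v)$, the \emph{monodromy group}.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm cubical}]
We pass to finite covers twice in order to reach the setting of Section~\ref{sec constant}.

Fix a vertex space $V$. Let $\Gamma'$ be the graph with a vertex $(u,\psi)$ for each vertex $u$ of $\Gamma$ and each cubical isomorphism $\psi\colon X_u\to V$, and with an edge from $(\iota(e),\psi\theta_e)$ to $(\tau(e),\psi)$ for each $e$ and each $\psi\colon X_{\tau(e)}\to V$. It covers $\Gamma$, and it is finite because $X$ is compact. Pull a component of $\Gamma'$ back along $X\to\Gamma$, and identify the vertex space over $(u,\psi)$ with $V$ by $\psi$. Since $\psi\theta_e\phi_e^-=\psi\phi_e^+$, this finite cover has constant vertex space $V$. So we may assume that $X$ does.

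By Lemma~\ref{lem direct}, there is a connected directly special finite cover $V'\to V$. Pull it back along the map $X\to V$ that is the identity on each vertex space and is the composite $X_e\times[0,1]\to X_e\xrightarrow{f_e}V$ on each cylinder. The resulting finite cover of $X$ has a copy of $V'$ over each vertex space. Its edge spaces are the components of the pullbacks $X_e\times_VV'$, each attached on both sides by its projection to $V'$. Thus it has constant vertex space $V'$, and Proposition~\ref{prop main} gives it a special finite cover.
\end{proof}

\begin{cor}[{\cite[Corollary~7.2]{Li26}}]\label{cor groups}
Suppose that $G$ splits as a finite graph of groups with locally constant vertex groups and finite monodromy group, that the vertex groups are hyperbolic and virtually compact special, and that the edge groups are quasiconvex in them. Then $G$ is virtually compact special.
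\end{cor}
\begin{proof}
Use the maps $\Theta_e$ along a spanning tree to identify all vertex groups with one group $K$. The $\Theta_e$ then become automorphisms of $K$, trivial on the edges of the tree, and they generate the finite monodromy group $M$. By \eqref{eq relation}, there is a homomorphism
\[
\rho\colon G\to K\rtimes M
\]
that is the identity on each vertex group and sends $t_e$ to $\Theta_e$. Choose a finite index subgroup $K_0=\pi_1V$ of $K$, with $V$ compact and special. Then $\hG=\rho^{-1}(K_0)$ has finite index in $G$.

The action on the Bass--Serre tree splits $\hG$ as a finite graph of groups, whose vertex and edge groups are intersections of $\hG$ with conjugates of those of $G$. Since $K$ is normal in $K\rtimes M$, the map $\rho$ carries each new vertex group isomorphically onto $K_0$. It carries each new edge group onto a subgroup $K_0\cap\alpha(\Phi_e^-(G_e))$ with $\alpha\in\Aut(K)$. This subgroup is quasiconvex in $K_0$, because quasiconvexity in hyperbolic groups is preserved by automorphisms and by passing to finite index subgroups.

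From now on, $e$, $t_e$ and $\Phi_e^\pm$ refer to the splitting of $\hG$. For each $e$, take $k$ in the vertex group at $\tau(e)$ with $\rho(k)=\rho(t_e)$, and replace $t_e$ by $k^{-1}t_e$ and $\Phi_e^+$ by $k^{-1}\Phi_e^+(\cdot)k$. This is again a splitting of $\hG$. Now $\rho(t_e)=1$, so \eqref{eq relation} gives $\rho\Phi_e^-=\rho\Phi_e^+$. Hence, once the vertex groups are identified with $K_0$ by $\rho$, both monomorphisms of $e$ become the inclusion of one quasiconvex subgroup of $K_0$.

By Theorem~\ref{thm core}, this inclusion is induced by a based local isometry $f_e\colon X_e\to V$ with $X_e$ compact. The maps $f_e$ define a graph of cube complexes with constant vertex space $V$. Its total space is compact, has fundamental group $\hG$ by van Kampen's theorem, and is virtually special by Theorem~\ref{thm cubical}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm groups} and~\ref{thm double}]
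Constant vertex groups are locally constant, with every $\Theta_e$ equal to the identity, so Theorem~\ref{thm groups} is a case of Corollary~\ref{cor groups}. Taking $\Gamma$ to be a segment gives Theorem~\ref{thm double}.
\end{proof}

\section{Remarks on elevations}\label{sec remarks}
In Shepherd's language, a sheet $\sigma$ of the cover in Proposition~\ref{prop main} records the positions of $|\Omega|$ imitators, the imitator $z$ standing at $\sigma(z)$. A horizontal edge is labeled by the imitator who stands on it. The label of a vertical edge records, among other things, which imitators move when that edge is crossed.

The two properties of elevations that Li takes from \cite[Corollary~4.8]{She23} were not used above, but they can be read off from the labels. All horizontal edges over one edge space of $\hX$ are parallel, so they have a common label $z$. By (L2), each attaching map of this edge space is injective on vertices and is therefore an embedding. By (L3), a hyperplane of an adjacent vertex space with label $(s,\alpha)$ can cross the image only if $\alpha(z)\ne z$, and can osculate with the image only if $\alpha(z)=z$. So it cannot do both.

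\begin{thebibliography}{HuW24}

\bibitem[Ago13]{Ago13}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[DT26]{DT26}
S.~Douba and K.~Tsouvalas, \emph{Matrix entries, unipotents, and linearity of amalgams}, preprint (2026), arXiv:2603.23969.

\bibitem[Gen21]{Gen21}
A.~Genevois, \emph{Negative curvature in graph braid groups}, Internat. J. Algebra Comput. \textbf{31} (2021); arXiv:1912.10674.

\bibitem[HW08]{HW08}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[HuW24]{HuW24}
J.~Huang and D.~T. Wise, \emph{Virtual specialness of certain graphs of special cube complexes}, Math. Ann. \textbf{388} (2024); arXiv:1904.06799.

\bibitem[Li26]{Li26}
C.~Li, \emph{Virtual specialness of the double}, preprint (2026), arXiv:2605.21734.

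\bibitem[SW79]{SW79}
P.~Scott and T.~Wall, \emph{Topological methods in group theory}, in Homological group theory, London Math. Soc. Lecture Note Ser. \textbf{36}, Cambridge Univ. Press, 1979, 137--203.

\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[She23]{She23}
S.~Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2107.10925.

\end{thebibliography}

\end{document}
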